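\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\UU}{\mathcal U}
\newcommand{\ND}{\mathcal N}
\newcommand{\ups}{\upsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Profile semiparametric estimation beyond the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fisher and Wilks expansions for the profile quasi maximum likelihood estimator need a full dimension $d$ that is small relative to $\sqrt n$. This paper asks what any estimator can achieve in any dimension, including $d\gg n$. The model may be misspecified, and the data law is known up to a relative error $\delta$. Under moment and nondegeneracy conditions, the minimax error for a scalar target is of order $\delta^{K+1}+n^{-1/2}\max(1,d/n)^{(K-1)/2}$, where the integer $K$ is determined by $n$, $d$ and $\delta$. Local asymptotic normality holds on these large neighborhoods once the hardest submodel is replaced by a family of mixtures. This yields a convolution theorem and the exact minimax constant whenever the second term dominates, also at rates slower than root-$n$. The estimator built from the first $K$ influence functions attains the bound. For analytic likelihoods, consistent estimation on a fixed neighborhood is possible if and only if $d\le n^{1+o(1)}$. The conditions are checked for generalized linear models with general sub-Gaussian designs.
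\end{abstract}

\noindent\emph{AMS Subject Classification:} Primary 62F12. Secondary 62C20, 62G20, 62J12.

\noindent\emph{Keywords:} local asymptotic normality, efficiency bound, higher order influence functions, misspecification, critical dimension.

\section{Introduction}

A profile estimator fits all parameters of a model and reports the one of interest. When few parameters are fitted it cannot be improved, as the H\'ajek--Le Cam theory shows by means of the hardest parametric submodel. Andresen and Spokoiny \cite{AS} asked how large the full dimension $d$ may be. They proved finite sample Fisher and Wilks expansions that allow for misspecification and have an error of order $d/\sqrt n$ for i.i.d.\ samples. They also gave an example in which the profile MLE breaks down at $d\asymp\sqrt n$.

That threshold is a property of the estimator. The jackknife moves it to about $n^{2/3}$ \cite{Lin}, and higher order corrections move it close to $n$ for very smooth functionals \cite{KL,CK}. In these results the limit law is still the classical one. When $d$ is of order $n$ or larger, the classical bound is typically out of reach, and one needs to know what replaces it. Robins et al.\ \cite{R08} constructed estimators from influence functions of every order and balanced their bias and variance for $d\gg n$. This singles out the best estimator within that class. For $d\asymp n$, the question of optimal estimation is listed among the open problems in \cite[Section 4.4]{Mal}. The present paper proves lower bounds for all estimators, of every order and with exact constants.

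Let $Y_1,\dots,Y_n$ be i.i.d.\ with law $Q$, and let $\ell(y,\ups)$, $\ups\in\R^d$, be a quasi log-likelihood. The law $Q$ need not belong to the fitted family. The target is $\theta(Q)=a^\top\ups(Q)$, where $a$ is a unit vector and $\ups(Q)$ is the best parametric fit to $Q$. We fix a law $P$ and let $Q$ range over
\[
 \UU(\delta)=\bigl\{Q:\ |dQ/dP-1|\le\delta\bigr\}.
\]
One may read $P$ as a pilot estimate and $\delta$ as its accuracy. The classical theory takes $\delta$ close to $n^{-1/2}$, an accuracy that is not available for a high dimensional nuisance. Let $\theta_k\in L^2(P^k)$ be the kernel of the $k$th derivative of $\theta$ at $P$, that is, its $k$th influence function. Define
\begin{equation}\label{eq:sigma}
 N=\max(d,n),\qquad s_k^2=\frac{N^{k-1}}{n^k},\qquad
 \sigma_K^2=\sum_{k=1}^K\frac{\|\theta_k\|^2}{k!\,n^k}.
\end{equation}
Here $\sigma_1^2$ is the usual sandwich variance, and $\sigma_K$ is of order $s_K$ in nondegenerate problems.

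Our first main result is nonasymptotic. If $K$ is the largest integer with $\delta^K\ge s_K$, then
\begin{equation}\label{eq:introrate}
 \inf_{\hat\theta}\sup_{Q\in\UU(\delta)}\bigl\{\E_Q(\hat\theta-\theta(Q))^2\bigr\}^{1/2}\asymp s_K+\delta^{K+1}.
\end{equation}
The second gives the constant. Whenever $\delta^K\gg s_K$, the experiment contains a locally asymptotically normal (LAN) family of mixtures along which the target moves on the scale $\sigma_K$. Hence no estimator does better than $\ND(0,\sigma_K^2)$, and this law is attained if also $\delta^{K+1}\ll s_K$. The case $K=1$ is the H\'ajek--Le Cam bound. For analytic likelihoods we then locate the critical dimensions of the problem itself. They are $o(n)$ for classical efficiency, order $n$ for the root-$n$ rate, and $n^{1+o(1)}$ for consistency.

The lower bounds are obtained in three steps. First, $\theta_k$ is written as a sum of tensor contractions along trees. Placing a Gaussian vector on each edge gives a random perturbation of $P$ whose $k$th cumulant reproduces the tree. Second, the amplitudes of independent copies are moved along a curve that leaves all lower cumulants unchanged. Third, iterated Gaussian integration by parts bounds the Fisher information of the resulting mixture with the sharp constant. This step never compares the mixture with $P^n$, from which it may be far apart.

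Several ingredients have a history. The series in \eqref{eq:sigma} is a nonparametric form of Bhattacharyya's bound for unbiased estimators \cite{Bh}. The estimator of Section~\ref{sec:fisher} is of the type introduced in \cite{R08}, and rooted trees are used for such corrections in \cite{BJNW}. Moment matching priors go back at least to \cite{LNS}. The iterated integration by parts is that of \cite{NP}, and cumulants play a related role in the low degree bounds of \cite{SW}.

The closest earlier lower bounds are the following. The arguments of \cite{BM,R09} give the rates that arise from second order terms. In \cite{BKW}, first order estimators of several functionals are shown to be rate optimal when only a pilot accuracy is known and the nuisance is unrestricted. Higher order lower bounds exist for particular problems, such as linear models \cite{KV,Lu} and variance estimation \cite{AL}. Variance inflation and efficiency in linear models with many regressors or instruments are studied in \cite{CJN,Hahn}. We know of no earlier counterpart of \eqref{eq:introrate}, or of the LAN theorem, for general profile problems.

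Section~\ref{sec:cond} lists the conditions and Section~\ref{sec:fisher} gives the upper bounds. The two main theorems are in Section~\ref{sec:lower}. Section~\ref{sec:crit} treats the critical dimension and an estimator that needs no pilot law, and Section~\ref{sec:glm} treats generalized linear models. All proofs are in the appendix.

\section{Main results}

All objects may depend on $n$. The letters $C$ and $c$ denote positive constants that depend only on the constants in the conditions and on the order $k$ or $K$. They never depend on $n$, $d$ or $\delta$. Limits are taken as $n\to\infty$ with these constants fixed.

\subsection{Conditions}\label{sec:cond}

Write $\psi=\nabla\ell$, $F(\ups)=\int\psi(y,\ups)\,dP(y)$ and $\bar\psi=\psi-F$. Let $\ups^*$ be a zero of $F$ and put $H=-\nabla F(\ups^*)$. For functions of $k$ observations, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(P^k)$. A \emph{random form} $A$ assigns to each $y$ a multilinear form on $\R^d$. Its size is
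\[
 |A|=\sup_{\|u_1\|=\dots=\|u_m\|=1}\bigl\|A(\cdot)[u_1,\dots,u_m]\bigr\|_{L^4(P)} .
\]
We regard $\nabla^j\psi(\cdot,\ups)$ as a random form with $j+1$ arguments. Fix $M\ge1$.

\begin{description}
\item[$(\mathcal I)$] $\|H^{-1}\|\le M$ and $\Var_P\{a^\top H^{-1}\psi(Y,\ups^*)\}\ge 1/M$.
\item[$(\mathcal S)$] The function $\psi(y,\cdot)$ is smooth, and $|\nabla^j\psi(\cdot,\ups)|\le M_j$ for all $j\ge0$ and $\|\ups-\ups^*\|\le 1/M$.
\end{description}

For small $g\in L^2(P)$, the function $F_g=F+\int\bar\psi\,g\,dP$ has a unique zero $\ups(g)$ near $\ups^*$; see Lemma~\ref{lem:kernels}. We put $\theta(g)=a^\top\ups(g)$, and we write $\ups(Q)$ and $\theta(Q)$ when $dQ=(1+g)\,dP$. For concave $\ell$, the point $\ups(Q)$ maximizes the expected log-likelihood. The kernels $\theta_k$ are defined by
\[
 D^k\theta(0)[g_1,\dots,g_k]=\langle\theta_k,\,g_1\otimes\dots\otimes g_k\rangle .
\]
They are symmetric and degenerate, meaning centered in each argument. With $u(y)=H^{-1}\psi(y,\ups^*)$ and all derivatives taken at $\ups^*$, the first two are $\theta_1=a^\top u$ and
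\[
 \theta_2(y,y')=a^\top H^{-1}\bigl\{\nabla\bar\psi(y)\,u(y')+\nabla\bar\psi(y')\,u(y)+\nabla^2F[u(y),u(y')]\bigr\}.
\]
Lemma~\ref{lem:kernels} gives $\|\theta_k\|^2\le Cd^{k-1}$, so that $\sigma_K\le Cs_K$. The lower bounds use the reverse inequality, which says that $d$ is the effective dimension.

\begin{description}
\item[$(\mathcal D_K)$] $\sigma_K\ge\nu s_K$ for a constant $\nu>0$.
\end{description}

\begin{remark}
If $d=O(n)$, then $(\mathcal D_K)$ follows from $(\mathcal I)$. For larger $d$ it is verified in Section~\ref{sec:glm}. Condition $(\mathcal S)$ involves only moments of one-dimensional projections, so it does not restrict $d$. Sections~\ref{sec:fisher} and~\ref{sec:lower} do not use that $\psi$ is a gradient and therefore cover general estimating equations.
\end{remark}

\subsection{Fisher and Wilks expansions of order $K$}\label{sec:fisher}

Let $U_n(f)$ be the average of a kernel $f$ over all tuples of distinct observations. Let $\Pi_Q$ center each argument of a kernel under $Q$. Define
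\[
 \hat\theta_K=\theta(P)+\sum_{k=1}^K\frac{U_n(\theta_k)}{k!},\qquad
 \xi_K=\sum_{k=1}^K\frac{U_n(\Pi_Q\theta_k)}{k!}.
\]
The estimator $\hat\theta_K$ depends on $P$ only through the expected score $F$. The variable $\xi_K$ takes the place of the linear term in the Fisher expansion.

\begin{theorem}\label{thm:fisher}
Assume $(\mathcal I)$ and $(\mathcal S)$, and let $n\ge2K$ and $\delta\le c$. For every $Q\in\UU(\delta)$,
\begin{gather}
 |\E_Q\hat\theta_K-\theta(Q)|\le C\delta^{K+1},\qquad
 \E_Q\bigl(\hat\theta_K-\E_Q\hat\theta_K-\xi_K\bigr)^2\le C\delta^2s_K^2,\label{eq:fisher}\\
 |\E_Q\xi_K^2-\sigma_K^2|\le C(\delta+1/n)\,s_K^2.\label{eq:var}
\end{gather}
If $(\mathcal D_K)$ holds and $\delta\to0$, then $\xi_K/\sigma_K\Rightarrow\ND(0,1)$ uniformly on $\UU(\delta)$. If also $\delta^{K+1}=o(s_K)$, then uniformly on $\UU(\delta)$
\[
 \{\hat\theta_K-\theta(Q)\}/\sigma_K\Rightarrow\ND(0,1),\qquad
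 \{\hat\theta_K-\theta(Q)\}^2/\sigma_K^2\Rightarrow\chi_1^2 .
\]
\end{theorem}

\subsection{Minimax bounds and local asymptotic normality}\label{sec:lower}

The infima below run over all estimators, which may depend on $P$ and $\delta$. The bounds hold for each likelihood and each center $P$ that satisfy the conditions.

\begin{theorem}\label{thm:rate}
Assume $(\mathcal I)$ and $(\mathcal S)$.
\begin{enumerate}
\item[(i)] Fix $k\ge1$ and assume $(\mathcal D_k)$. If $\delta\le c$ and $\delta^k\ge n^{-1/2}$, then
\[
 \inf_{\hat\theta}\sup_{Q\in\UU(\delta)}Q^n\bigl\{|\hat\theta-\theta(Q)|\ge c\min(\delta^k,s_k)\bigr\}\ge1/4 .
\]
\item[(ii)] Fix $K\ge1$ and assume $(\mathcal D_K)$ and $(\mathcal D_{K+1})$. If $n\ge2K$, $\delta\le c$, $\delta^K\ge s_K$ and $\delta^{K+1}\le s_{K+1}$, then
\[
 c\,(s_K+\delta^{K+1})\le
 \inf_{\hat\theta}\sup_{Q\in\UU(\delta)}\bigl\{\E_Q(\hat\theta-\theta(Q))^2\bigr\}^{1/2}
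 \le C\,(s_K+\delta^{K+1}),
\]
and $\hat\theta_K$ attains the upper bound.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lan}
Assume $(\mathcal I)$, $(\mathcal S)$ and $(\mathcal D_K)$. Let $\delta\to0$ and $\delta^K/s_K\to\infty$. There are priors $\pi_h$, $h\in\R$, on $\UU(\delta)$, numbers $\theta^\circ$ and statistics $\Lambda$ with the following properties. For each fixed $h$,
\begin{equation}\label{eq:target}
 \{\theta(Q)-\theta^\circ\}/\sigma_K\to h\quad\text{in $\pi_h$-probability},
\end{equation}
and the mixtures $\QQ_h=\int Q^n\,d\pi_h(Q)$ satisfy, under $\QQ_0$,
\begin{equation}\label{eq:lan}
 \log\frac{d\QQ_h}{d\QQ_0}=h\Lambda-\frac{h^2}2+o_P(1),\qquad\Lambda\Rightarrow\ND(0,1).
\end{equation}
Consequently, for every continuous nondecreasing $\wp:[0,\infty)\to[0,\infty)$ and $\zeta\sim\ND(0,1)$,
\begin{equation}\label{eq:lam}
 \liminf_{n\to\infty}\ \inf_{\hat\theta}\sup_{Q\in\UU(\delta)}
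 \E_Q\,\wp\bigl(|\hat\theta-\theta(Q)|/\sigma_K\bigr)\ \ge\ \E\,\wp(|\zeta|).
\end{equation}
If $\{\hat\theta-\theta(Q)\}/\sigma_K$ has a limit law uniformly on $\UU(\delta)$, that law is the convolution of $\ND(0,1)$ with a probability measure. If $\delta^{K+1}=o(s_K)$ and $\wp$ is bounded, then $\hat\theta_K$ attains equality in \eqref{eq:lam}.
\end{theorem}

\begin{remark}
Let $d=n^{\gamma}$ with $\gamma\ge1$ and $\delta=n^{-\alpha}$ with $0<\alpha\le1/2$. The minimax rate is then $n^{-r}$ with
\[
 r=\max_{K\ge1}\ \min\Bigl\{(K+1)\alpha,\ \frac12-\frac{(K-1)(\gamma-1)}2\Bigr\}.
\]
For $d=n^{6/5}$ and $\delta=n^{-1/12}$, the rate is $n^{-3/10}$ and the third order estimator is efficient. The first order estimator is rate optimal when $N\ge n^2\delta^4$, in line with \cite{BKW}. For $d\asymp n$ and $1/(2K+2)<\alpha<1/(2K)$, the rate is root-$n$ and the efficient variance is $\sigma_K^2$.
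\end{remark}

\begin{remark}
In the example of \cite{AS}, one has $\ell(y,\ups)=-\|y-(\theta+\|\eta\|^2,\eta)\|^2/2$ for $\ups=(\theta,\eta)$, and $P=\ND(0,I_d)$. Then $\theta(Q)=\mu_1-\sum_{j>1}\mu_j^2$, where $\mu$ is the mean of $Q$. Hence $\sigma_K^2=1/n+2(d-1)/n^2$ for all $K\ge2$, and $\hat\theta_2$ is unbiased. Condition $(\mathcal D_3)$ fails for $d\gg n$, and the term $\delta^3$ is indeed absent from the risk. So the nondegeneracy condition cannot be dropped.
\end{remark}

\begin{remark}
The lower bounds concern the model that allows misspecification. They need not hold if $Q$ is known to lie in the fitted family. When $\delta^{K+1}$ is not negligible relative to $s_K$, we determine the rate but not the constant.
\end{remark}

\subsection{Critical dimension}\label{sec:crit}

We now consider neighborhoods of fixed size and estimators that do not use $P$. The order must then grow with $n$, which calls for two more conditions.

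\begin{description}
\item[$(\mathcal A)$] Condition $(\mathcal S)$ holds with $M_j=j!\,M^{j+1}$.
\item[$(\mathcal C)$] The function $\ell(y,\cdot)$ is concave. A known closed ball $\Upsilon$ of radius at most $M$ contains $\{\|\ups-\ups^*\|\le1/M\}$, and $|\psi(\cdot,\ups)|\le M$ on $\Upsilon$.
\end{description}

For a starting point $\ups_0$ put $\Psi(y,u)=u+\beta\psi(y,\ups_0+u)$ with $\beta=(2M)^{-2}$, and let $\Psi_j(y)=\nabla_u^j\Psi(y,0)/j!$. Define vector valued kernels by $\varphi_1=\Psi_0$ and
\begin{equation}\label{eq:phi}
 \varphi_l(y_1,\dots,y_l)=\sum_{j\ge1}\ \sum_{l_1+\dots+l_j=l-1}\Psi_j(y_1)[\varphi_{l_1},\dots,\varphi_{l_j}],
\end{equation}
where all $l_i\ge1$ and $y_2,\dots,y_l$ are handed to $\varphi_{l_1},\dots,\varphi_{l_j}$ in order. For a subsample $E$ of size $\lceil n/2\rceil$, with U-statistics $U_E$, set
\[
 T(E,\ups_0)=a^\top\ups_0+\sum_{l=1}^LU_E(a^\top\varphi_l).
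\]
Draw $E$ at random. On the other observations run one pass of stochastic gradient ascent, projected on $\Upsilon$ and with step $(nd)^{-1/2}$. Take the average of the iterates as $\ups_0$. Let $\hat\theta_*$ be the mean of $T(E,\ups_0)$ over $\lceil\sqrt n\rceil$ independent draws of $E$.

\begin{theorem}\label{thm:global}
Assume $(\mathcal I)$, $(\mathcal A)$ and $(\mathcal C)$. There are $\gamma_0,C_1>0$, depending only on $M$, such that the following holds for $d\le\gamma_0n$ and $L=\lceil C_1\log n\rceil$. One has $\sigma_L\asymp n^{-1/2}$, and for every $\delta\to0$,
\[
 \{\hat\theta_*-\theta(Q)\}/\sigma_L\Rightarrow\ND(0,1)\quad\text{uniformly on }\UU(\delta).
\]
If $\delta\to0$ more slowly than any power of $n$, then \eqref{eq:lam} holds with $\sigma_L$ in place of $\sigma_K$. Thus $\hat\theta_*$ is efficient.
\end{theorem}

\begin{corollary}\label{cor:crit}
Assume $(\mathcal I)$, $(\mathcal A)$ and $(\mathcal C)$. Suppose that for each $k$ there is $\nu_k>0$ with $\|\theta_k\|^2\ge\nu_kd^{k-1}$ once $d$ is large. Let $\delta>0$ be fixed and small.
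\begin{enumerate}
\item[(a)] An estimator with $\{\hat\theta-\theta(Q)\}/\sigma_1\Rightarrow\ND(0,1)$ uniformly on every shrinking neighborhood exists if and only if $d=o(n)$.
\item[(b)] The root-$n$ rate is attainable on $\UU(\delta)$ if $d\le\gamma_0n$. It is not attainable if $d/n\to\infty$.
\item[(c)] A uniformly consistent estimator on $\UU(\delta)$ exists if and only if $d\le n^{1+o(1)}$.
\end{enumerate}
\end{corollary}

We do not determine the best value of $\gamma_0$, and we do not address the cost of computing $\hat\theta_*$.

\subsection{Generalized linear models}\label{sec:glm}

Let $Y=(X,Z)$ with regressors $X\in\R^d$ and response $Z$, and let $\ell(Y,\ups)=Z\,X^\top\ups-b(X^\top\ups)$. We take $b(t)=t^2/2$, $\log(1+e^t)$ or $e^t$, which gives linear, logistic or Poisson regression.

\begin{proposition}\label{prop:glm}
Let the model be correct at the center $P$, with $\|\ups^*\|\le C_0$. Suppose that
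\[
 \sup_{\|u\|=1}\E\exp\{(u^\top X)^2/C_0\}\le2,\qquad \E XX^\top\ge I_d/C_0,
\]
and that $P(\|X\|^2<d/C_0)\to0$ as $d\to\infty$. Then $(\mathcal I)$, $(\mathcal S)$ and $(\mathcal C)$ hold, and for each $k$ one has $\|\theta_k\|^2\ge\nu_kd^{k-1}$ once $d$ is large. In particular, every $(\mathcal D_K)$ holds for large $n$. For linear and Poisson regression, $(\mathcal A)$ holds as well.
\end{proposition}

No independence or Gaussianity of the coordinates of $X$ is needed.

\appendix

\section{Bounds for tree kernels}

Take a tree on $\{1,\dots,k\}$. Attach to each vertex $v$ a random form $A_v$ with one argument for each edge at $v$. With the standard basis $\mathbf e_1,\dots,\mathbf e_d$, the corresponding \emph{tree kernel} and its \emph{weight} are
\[
 \tau(y_1,\dots,y_k)=\sum_{(i_e)}\ \prod_{v=1}^kA_v(y_v)[\mathbf e_{i_e}:e\ni v],\qquad \omega=\prod_{v=1}^k|A_v|,
\]
where each edge $e$ carries an index $i_e\le d$. A deterministic vertex $v$ can be merged with a neighbor by summing over their common index. This does not increase the weight: for unit vectors in the other arguments of $A_v$, the neighbor receives a vector of norm at most $|A_v|$.

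\begin{lemma}\label{lem:tree}
One has $\|\tau\|_{L^4}\le\omega d^{(k-1)/2}$. If the variables are split into two nonempty groups, and $f$ and $f'$ are functions of these groups, then
$|\langle\tau,f\otimes f'\rangle|\le\omega d^{(k-2)/2}\|f\|\|f'\|$.
\end{lemma}

\begin{proof}
Normalize $|A_v|=1$ and use induction on $k$. For a leaf $v$ write $\tau=\sum_iA_v(y_v)[\mathbf e_i]\,\tau_i$, where the $\tau_i$ are tree kernels of order $k-1$ and weight at most one. Integrating over $y_v$ first gives
\[
 \|\tau\|_{L^4}^2\le\Bigl\|\sum_i\tau_i^2\Bigr\|_{L^2}\le\sum_i\|\tau_i\|_{L^4}^2 ,
\]
which proves the first bound.

For the second, suppose that $v$ belongs to the group of $f$ and put $f_i=\int A_v(y_v)[\mathbf e_i]\,f\,dP(y_v)$. By duality, $\sum_i\|f_i\|^2\le\|f\|^2$. For $k=2$, apply this at both vertices and use the Cauchy--Schwarz inequality. For $k\ge3$, one of the leaves is not alone in its group, and we choose it as $v$. Then $\langle\tau,f\otimes f'\rangle=\sum_i\langle\tau_i,f_i\otimes f'\rangle$ and $\sum_i\|f_i\|\le\sqrt d\,\|f\|$.
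\end{proof}

\begin{lemma}\label{lem:kernels}
Assume $(\mathcal I)$ and $(\mathcal S)$.
\begin{enumerate}
\item[(a)] For $\|g\|\le c$, the function $F_g$ has a unique zero $\ups(g)$ in a fixed ball around $\ups^*$. The map $g\mapsto\ups(g)$ is smooth, and $\|D^k\ups(g)\|\le C$ for each $k\ge1$.
\item[(b)] The kernel $\theta_k$ is a sum of at most $C$ tree kernels whose forms are centered and satisfy $|A_v|\le C$. Hence $\|\theta_k\|^2\le Cd^{k-1}$.
\item[(c)] Let $\theta_k^Q$ be the kernel defined with $Q\in\UU(\delta)$, $\delta\le c$, in place of $P$. Then $\|\theta_k^Q-\theta_k\|\le C\delta d^{(k-1)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By $(\mathcal S)$ and Taylor's formula one may differentiate under the integral, and $\|\nabla^j(F_g-F)\|\le M_j\|g\|$. So $\ups\mapsto\ups+H^{-1}F_g(\ups)$ is a contraction of a small ball around $\ups^*$, and $H_g=-\nabla F_g(\ups(g))$ satisfies $\|H_g^{-1}\|\le2M$. Let $u_I$ be the derivative of $\ups(g)$ in the directions $g_i$, $i\in I$. Differentiating $F_g(\ups(g))=0$ gives
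\begin{equation}\label{eq:rec}
 H_gu_I=\sum_{\mathfrak p\vdash I,\ |\mathfrak p|\ge2}\nabla^{|\mathfrak p|}F_g[u_J:J\in\mathfrak p]
 +\sum_{i\in I}\ \sum_{\mathfrak p\vdash I\setminus\{i\}}\int\nabla^{|\mathfrak p|}\bar\psi\,[u_J:J\in\mathfrak p]\,g_i\,dP ,
\end{equation}
where $\mathfrak p\vdash I$ runs over set partitions. Induction on $|I|$ proves (a).

At $g=0$, the kernel of $u_I$ satisfies \eqref{eq:rec} with the integral against $g_i$ replaced by evaluation at $y_i$. By induction, it is a sum of tree kernels on $I$ with one free argument at one vertex. A term of the second sum joins a new vertex $i$ to the trees of the $u_J$. A term of the first sum joins a deterministic vertex, which we merge with a neighbor. Inserting $a$ in the free argument proves (b).

When $P$ is replaced by $Q$, the zero moves by at most $C\delta$. So each of $H^{-1}$, $\nabla^jF$ and $\nabla^j\bar\psi$ changes by at most $C\delta$ in the norm $|\cdot|$. Multilinearity and Lemma~\ref{lem:tree} give (c).
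\end{proof}

We use the following result of de Jong \cite{dJ} and D\"obler and Peccati \cite[Theorem 1.7]{DP}. Consider finitely many standardized U-statistics of an i.i.d.\ sample, with symmetric degenerate kernels of distinct fixed orders. If each fourth moment tends to $3$, they converge jointly to independent standard normal variables.

\begin{lemma}\label{lem:clt}
For $k\le K$, let $f_k$ be a symmetric degenerate kernel that is a sum of at most $C$ tree kernels of order $k$ and weight at most $C$. If $\xi=\sum_kU_n(f_k)$ has variance at least $cs_K^2$, then $\xi/(\Var\xi)^{1/2}\Rightarrow\ND(0,1)$.
\end{lemma}

\begin{proof}
Pass to a subsequence on which all the bounded ratios $\Var U_n(f_k)/s_K^2$ converge, and discard the terms with limit zero. The others satisfy $\|f_k\|^2\ge cN^{k-1}$. By Lemma~\ref{lem:tree}, the kernel $f=f_k/\|f_k\|$ has $\|f\|_{L^4}\le C$. Its operator norm is at most $CN^{-1/2}$ for every splitting of the variables.

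Expand the fourth moment of $\binom nk^{-1/2}\sum_{|I|=k}f(Y_I)$ over quadruples $I_1,\dots,I_4$. By degeneracy, every index that occurs must occur at least twice. Quadruples in which some index occurs three or four times use at most $2k-1$ indices, so they contribute $O(1/n)$.

In the remaining quadruples $I_1\triangle I_2=I_3\triangle I_4$. If $0<|I_1\cap I_2|<k$, integrate over $I_1\cap I_2$ and over $I_3\cap I_4$. This leaves an inner product of two functions of norm at most $CN^{-1/2}$. The same argument applies with $I_3$ or $I_4$ in place of $I_2$, and all these terms together contribute $O(1/N)$. What is left are $3\binom nk\binom{n-k}k$ quadruples made of two disjoint repeated sets, each with expectation one. So the fourth moment tends to $3$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:fisher}}

Let $dQ=(1+g)\,dP$. Since $\theta_k$ is degenerate under $P$,
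\[
 \E_Q\hat\theta_K=\theta^{[K]}(g):=\theta(P)+\sum_{k=1}^K\frac{\langle\theta_k,g^{\otimes k}\rangle}{k!}.
\]
This is the Taylor polynomial of $\theta$, so Lemma~\ref{lem:kernels}(a) gives the bound on the bias.

In each tree kernel of $\theta_k$ write $A_v=(A_v-QA_v)+QA_v$, where $QA_v=\int A_v\,g\,dP$ has norm at most $C\delta$, and expand. The terms with all vertices centered sum to $\Pi_Q\theta_k$. Those with all vertices deterministic give the mean. After merging, every other term is a $Q$-degenerate tree kernel of some order $j<k$ and weight at most $C\delta$. By Lemma~\ref{lem:tree}, its U-statistic has standard deviation at most $C\delta s_j\le C\delta s_K$. This proves \eqref{eq:fisher}.

The same expansion gives $\|\Pi_Q\theta_k-\theta_k\|\le C\delta d^{(k-1)/2}$. Together with
\[
 \E_Q\xi_K^2=\sum_{k=1}^K\frac{\|\Pi_Q\theta_k\|^2_{L^2(Q^k)}}{k!\,n(n-1)\cdots(n-k+1)}
\]
this proves \eqref{eq:var}. The limit statements follow from Lemma~\ref{lem:clt}, applied along an arbitrary sequence $Q\in\UU(\delta)$. \qed

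\subsection{The hardest family of mixtures}

Both lower bounds rest on the next proposition. A dot denotes differentiation in $h$.

\begin{proposition}\label{prop:mix}
Assume $(\mathcal I)$, $(\mathcal S)$ and $(\mathcal D_K)$. Let $\delta\le c$, $B\ge1$ and $\eta=\delta+1/B$. For $|h|\le c(\delta/B)^K/s_K$ there are priors $\pi_h$ on $\UU(\delta)$ such that $q_h=d\QQ_h/dP^n$ is positive and smooth in $h$, with bounded derivative, and
\begin{equation}\label{eq:info}
 \int\dot q_h^2/q_h\,dP^n\le1+C\eta .
\end{equation}
Moreover, for $f=\theta$ and for $f=\theta^{[K]}$,
\begin{equation}\label{eq:move}
 \Bigl|\frac d{dh}\int f\,d\pi_h-\sigma_K\Bigr|\le C\eta\,\sigma_K,\qquad \Var_{\pi_h}f\le C\delta^2/n .
\end{equation}
\end{proposition}

\begin{proof}
We use the notation of Appendix~\ref{app:mix}. Here $\E$ refers to the Gaussian variables only.

\emph{Step 1: the fields of one tree.} Fix one of the tree kernels $\tau$ of $\theta_k$, $k\le K$. Give each edge an independent vector $w_e\sim\ND(0,I_d)$, and put
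\[
 \bar w_e=w_e\,(N+\|w_e\|^2)^{-1/2}.
\]
This map is odd, smooth and $N^{-1/2}$-Lipschitz, and $\|\bar w_e\|\le1$. Also $\E\bar w_e\bar w_e^\top=\lambda I_d$ with $1/4\le N\lambda\le1$. For the lower bound, put $t=\|w_e\|^2/d$ and note that $N\lambda\ge\E\,t/(1+t)\ge1/\E\,t(1+t)\ge1/4$.

With $\chi(x)=B\tanh(x/B)$, define
\[
 f_v^0(w,y)=A_v(y)[\bar w_e:e\ni v],\qquad f_v=\chi(f_v^0)-\int\chi(f_v^0)\,dP .
\]
Both fields are odd in each $w_e$ with $e\ni v$. Both have $L^2(P)$ norm at most $C$ for every $w$, and $\Lip\le CN^{-1/2}$. Further $|f_v|\le2B$, and $\|f_v-f_v^0\|\le C/B$ because $|\chi(x)-x|\le x^2/B$. Each $\bar w_e$ enters exactly two vertices, so $\E\bigotimes_vf_v^0=\lambda^{k-1}\tau$. Replace the $f_v^0$ by the $f_v$ one at a time. Lemma~\ref{lem:odd}, with the replaced vertex taken first, gives
\begin{equation}\label{eq:trunc}
 \Bigl\|\E\bigotimes_vf_v-\lambda^{k-1}\tau\Bigr\|\le CB^{-1}N^{-(k-1)/2}.
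\end{equation}

Put $f_\tau^\pm=\pm f_1+f_2+\dots+f_k$. A moment $\E f_{v_1}\otimes\dots\otimes f_{v_j}$ vanishes unless, for every edge, the multiplicities of its two endpoints have an even sum. As the tree is connected, the multiplicities must be all even or all odd. Terms with even multiplicities are the same for $f_\tau^+$ and $f_\tau^-$. Odd multiplicities require $j\ge k$, and for $j=k$ each vertex then occurs once. So the moments of $f_\tau^+$ and $f_\tau^-$ agree below order $k$.

Let $\kappa_j(f)$ be the kernel formed by the joint cumulants of $f(w,y_1),\dots,f(w,y_j)$. It differs from $\E f^{\otimes j}$ by a polynomial in lower moments. With $\Sym$ denoting symmetrization, we obtain
\begin{equation}\label{eq:cum}
 \kappa_k(f_\tau^+)-\kappa_k(f_\tau^-)=2\,k!\,\Sym\E\bigotimes_vf_v .
\end{equation}

\emph{Step 2: the priors.} The first $k$ power sums have an invertible Jacobian at the point $(1,\dots,k)$. Hence there is a smooth curve $x^k(s)\in\R^k$, $|s|\le c$, along which $\sum_lx_l^k(s)^j$ is constant for $j<k$ and has derivative one for $j=k$. Let $f^\pm_{\tau,l}$ be copies of $f^\pm_\tau$, independent over all trees, signs and $l$. Define
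\[
 g_h=\epsilon\sum_{k=1}^K\ \sum_{\tau\text{ in }\theta_k}\ \sum_{l=1}^k
 \bigl\{x_l^k(c_kh)f^+_{\tau,l}+x_l^k(-c_kh)f^-_{\tau,l}\bigr\},\qquad
 c_k=\frac1{2\,k!\,\sigma_Kn^k\epsilon^k\lambda^{k-1}} .
\]
Take $\epsilon=\delta/(CB)$ with $C$ so large that $|g_h|\le\delta$. Let $\pi_h$ be the law of $(1+g_h)P$. By $(\mathcal D_K)$,
\[
 c_k\le Cs_k^2/(\sigma_K\epsilon^k)\le Cs_k/\epsilon^k\le Cs_K/\epsilon^K ,
\]
so $g_h$ is defined in the stated range of $h$. Write $\dot g_h=\sum_kV_k$, where $V_k$ comes from the trees of order $k$. For every $w$,
\begin{equation}\label{eq:sizes}
 \|g_h(w,\cdot)\|\le C\epsilon,\qquad \|V_k(w,\cdot)\|\le Cs_k\epsilon^{1-k},\qquad \Lip(g_h)\le C\epsilon N^{-1/2}.
\end{equation}

The cumulant $\kappa_j$ is additive over independent fields and homogeneous of degree $j$. By the choice of $x^k$, the derivative of $\kappa_j(g_h)$ in the direction $V_k$ is therefore zero for $j<k$. The same then holds for the moments $\E g_h^{\otimes j}$. For $j=k$ the moment and the cumulant have the same derivative, which we call $m_k$. It equals $\epsilon^kc_k$ times the sum of \eqref{eq:cum} over $\tau$. Since $\sum_\tau\Sym\tau=\theta_k$, the bound \eqref{eq:trunc} gives
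\begin{equation}\label{eq:mk}
 \Bigl\|m_k-\frac{\theta_k}{\sigma_Kn^k}\Bigr\|\le\frac{Cs_k}{BN^{(k-1)/2}}=\frac C{Bn^{k/2}} .
\end{equation}

\emph{Step 3: the information.} Apply Lemma~\ref{lem:info} to each $V_k$. It shows that $\dot q_h/q_h$ is the conditional expectation of $\sum_k(S_k+R_k)$ given the data. The $S_k$ are degenerate of different orders given $w$, hence orthogonal. By \eqref{eq:mk} and \eqref{eq:sigma}, the second moment of their sum is at most
\[
 (1-\delta)^{-K}\sum_{k=1}^K\frac{n^k}{k!}\|m_k\|^2\le1+C\eta .
\]
By \eqref{eq:sizes}, the second moment of $R_k$ is at most
\[
 Cn^{k+1}\,s_k^2\epsilon^{2-2k}\,(\epsilon^2/N)^k=C\epsilon^2n/N\le C\epsilon^2 .
\]
Jensen's inequality now gives \eqref{eq:info}.

\emph{Step 4: the target.} Both choices of $f$ have bounded derivatives near zero, and their kernels at zero are $\theta_1,\dots,\theta_K$. By Taylor's formula and \eqref{eq:sizes},
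\[
 Df(g_h)[V_k]=\sum_{j=1}^k\frac{\langle\theta_j,\,g_h^{\otimes(j-1)}\otimes V_k\rangle}{(j-1)!}+O(\epsilon s_k).
\]
The mean of the $j$th term is the derivative of $\langle\theta_j,\E g_h^{\otimes j}\rangle/j!$ in the direction $V_k$. It vanishes for $j<k$. For $j=k$ it equals
\[
 \frac{\langle\theta_k,m_k\rangle}{k!}=\frac{\|\theta_k\|^2}{k!\,n^k\sigma_K}+O(s_k/B).
\]
Summing over $k$ and using $(\mathcal D_K)$ proves the first part of \eqref{eq:move}. The function $w\mapsto f(g_h(w,\cdot))$ is $C\epsilon N^{-1/2}$-Lipschitz. The Gaussian Poincar\'e inequality gives the second part.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

(i) Apply Proposition~\ref{prop:mix} with $K=k$. Take a large constant $B$ and $\delta\le c$, so that $C\eta\le1/2$. Let $h=\min\{c(\delta/B)^k/s_k,\,1/4\}$. By \eqref{eq:info}, the total variation distance between $\QQ_0$ and $\QQ_h$ is at most $\frac12\int_0^h\!\int|\dot q_s|\,dP^n\,ds\le1/4$.

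By \eqref{eq:move}, the means of $\theta$ under $\pi_0$ and $\pi_h$ differ by
\[
 \Delta\ge h\sigma_k/2\ge c\min(\delta^k,s_k)\ge cn^{-1/2}.
\]
The two standard deviations are at most $C\delta n^{-1/2}$, which is below $\Delta/12$ after decreasing the upper bound on $\delta$. So under each prior, $\theta$ lies within $\Delta/4$ of its mean with probability at least $8/9$.

Consider the test that picks the prior mean nearer to $\hat\theta$. Its two error probabilities sum to at least $3/4$. Hence the two probabilities of the event $|\hat\theta-\theta(Q)|\ge\Delta/4$ sum to at least $3/4-2/9>1/2$.

(ii) The upper bound is contained in Theorem~\ref{thm:fisher}. Part (i) with $k=K$ gives the lower bound $cs_K$. If $\delta^{K+1}\ge s_K$, part (i) also applies with $k=K+1$ and gives $c\delta^{K+1}$. \qed

\subsection{Proof of Theorem~\ref{thm:lan}}

Apply Proposition~\ref{prop:mix} with $B=(\delta^K/s_K)^{1/(2K)}$. Then $\eta\to0$ and the range of $h$ exhausts $\R$. Outside that range put $\pi_h=\pi_0$. With $\theta^\circ=\int\theta\,d\pi_0$, relation \eqref{eq:target} follows from \eqref{eq:move} and $\sigma_K^2\ge1/(Mn)$.

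Write $\E_h$ for the mean under $\QQ_h$. Put $\Lambda=(\hat\theta_K-\E_0\hat\theta_K)/\sigma_K$ and $\mu(h)=\E_h\Lambda$. Recall that $\E_Q\hat\theta_K=\theta^{[K]}$. By \eqref{eq:move}, \eqref{eq:fisher} and \eqref{eq:var}, uniformly for bounded $h$,
\[
 \dot\mu(h)=1+o(1),\qquad \E_h\{\Lambda-\mu(h)\}^2\le1+o(1).
\]
The same bounds give $\Lambda=\xi_K/\sigma_K+o_P(1)$ for $h=0$, so $\Lambda\Rightarrow\ND(0,1)$ under $\QQ_0$.

The covariance of $\Lambda$ with the score $\dot q_h/q_h$ is $\dot\mu(h)$. With \eqref{eq:info} this yields
\[
 \E_h\bigl\{\dot q_h/q_h-\Lambda+\mu(h)\bigr\}^2\le1-2+1+o(1)=o(1).
\]
Hence $r_h=\dot q_h/q_h-\Lambda+h$ tends to zero in $L^2(\QQ_h)$, uniformly for bounded $h$. The derivative of $q_he^{-h\Lambda+h^2/2}$ is $r_hq_he^{-h\Lambda+h^2/2}$. Therefore, for each fixed $t$,
\[
 \int_{|\Lambda|\le t}\bigl|q_he^{-h\Lambda+h^2/2}-q_0\bigr|\,dP^n
 \le e^{t|h|+h^2/2}\int_{-|h|}^{|h|}\E_s|r_s|\,ds\to0 .
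\]
Since $\Lambda$ is tight under $\QQ_0$, this proves \eqref{eq:lan}.

For a family satisfying \eqref{eq:lan} and any statistics $T_n$, the minimax theorem \cite[Theorem 3.11.5]{vdVW} states that
\[
 \sup_{I\subset\R\text{ finite}}\ \liminf_n\ \max_{h\in I}\ \E_h\wp(|T_n-h|)\ge\E\wp(|\zeta|).
\]
The convolution theorem \cite[Theorem 3.11.2]{vdVW} states that a limit law of $T_n-h$ under $\QQ_h$ that does not depend on $h$ has $\ND(0,1)$ as a convolution factor. Apply both to $T_n=(\hat\theta-\theta^\circ)/\sigma_K$. By \eqref{eq:target}, $T_n-h=\{\hat\theta-\theta(Q)\}/\sigma_K+o_P(1)$. This gives the convolution statement. It also gives \eqref{eq:lam} for bounded $\wp$, which are uniformly continuous. Monotone convergence covers unbounded $\wp$. Attainment follows from Theorem~\ref{thm:fisher}. \qed

\subsection{Proof of Theorem~\ref{thm:global}}

For $\delta\le c$, every $Q\in\UU(\delta)$ satisfies the conditions with $2M$ in place of $M$. In Steps 1--3 we take an arbitrary law of this kind, call it $P$, and write $M$ for $2M$. Thus $\beta=M^{-2}$. In this proof, $C$ depends on $M$ only and not on the order.

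\emph{Step 1: a fixed starting point.} We use the space $\mathbb B$ and the map $g\mapsto\Delta_g$ of Appendix~\ref{app:holo}. Put $G(z)=z+\beta F(\ups^*+z)$, $z_0=\ups_0-\ups^*$ and $\alpha=M^{-3}/4$. Since $M^{-1}I_d\le H\le M^2I_d$, we have $\|G'(0)\|\le1-4\alpha$. By Cauchy's estimates there are $r,r_1>0$ such that $\|G'+\beta\Delta'\|\le1-2\alpha$ on the complex ball $\|z\|\le r$ whenever $\|\Delta\|_{\mathbb B}<r_1$. Decrease $r_1$ and choose $r_0>0$ so that $3r_0+2r_1\le\alpha r$.

For $\|z_0\|\le r_0$ and complex $|t|\le1+\alpha$, the map
\[
 z\mapsto(1-t)z_0+t\{G(z)+\beta\Delta(z)\}
\]
is then a $(1-\alpha)$-contraction of this ball into itself. Its fixed point $z(t,\Delta)$ is a uniform limit of iterates. So it is holomorphic in $(t,\Delta)$ and bounded by $r$.

Let $dQ=(1+g)\,dP$ with $g$ small and centered. Then $z(1,\Delta_g)=\ups(Q)-\ups^*$. Also $u=z(t,\Delta_g)-z_0$ solves $u=t\int\Psi(y,u)\,dQ(y)$. Comparison with \eqref{eq:phi} shows that the coefficient of $t^l$ in $u$ is $\int\varphi_l\,dQ^l$. Define
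\[
 \Phi(Q)=a^\top\ups_0+\sum_{l=1}^L\int a^\top\varphi_l\,dQ^l .
\]
Then $\theta(Q)-\Phi(Q)$ is the tail of a power series at $t=1$. It is a holomorphic function of $\Delta_g$, bounded by $C\rho^L$ with $\rho=1/(1+\alpha)$. Let $\Phi_k$ be the degenerate kernel of the $k$th derivative of $\Phi$ at $P$. Lemma~\ref{lem:holo} gives
\[
 \|\theta_k\|^2\le k!\,C^k(d+k)^{k-1},\qquad
 \|\Phi_k-\theta_k\|^2\le\rho^{2L}\,k!\,C^k(d+k)^{k-1}.
\]

The Hoeffding decomposition of $T=T(E,\ups_0)$ is $\Phi(P)+\sum_{k\le L}U_E(\Phi_k)/k!$. Put $\xi(E)=\sum_{k\le L}U_E(\theta_k)/k!$. For a symmetric degenerate $f$ of order $k\le n/4$, the variance of $U_E(f)/k!$ is at most $(4/n)^k\|f\|^2/k!$. So for any $d$ and any $L\le n/4$,
\begin{equation}\label{eq:T}
 \E\,\xi(E)^2\le\Sigma,\quad
 \E\{T-\theta(P)-\xi(E)\}^2\le C\rho^{2L}(1+\Sigma),\quad
 \Sigma=\frac1n\sum_{k=1}^LC^k\Bigl(\frac{d+k}n\Bigr)^{k-1}.
\end{equation}
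Choose $C_1$ so that $\rho^L\le1/n$. For small $\gamma_0$ and large $n$, the $k$th term of $\Sigma$ is at most $C2^{-k}/n$. In particular,
\begin{equation}\label{eq:tail}
 \Sigma\le C/n,\qquad \sigma_L^2-\sigma_K^2\le C2^{-K}/n\quad\text{for }K\le L .
\end{equation}

\emph{Step 2: the estimated starting point.} Let $\ups_i$ be the gradient iterates and $\psi_i=\psi(Y_i,\ups_i)$. Telescoping the squared distances to $\ups^*$ gives
\[
 \sum_i\psi_i^\top(\ups^*-\ups_i)\le2M^2\sqrt{nd}+\frac1{2\sqrt{nd}}\sum_i\|\psi_i\|^2 .
\]
Given the past, $\E\|\psi_i\|^4\le M^4d^2$. By Chebyshev's inequality for martingales, outside an event of probability $C/(\gamma_0n)$,
\[
 \sum_i\|\psi_i\|^2\le Cnd,\qquad
 \Bigl|\sum_i\{\psi_i-F(\ups_i)\}^\top(\ups^*-\ups_i)\Bigr|\le\sqrt{\gamma_0}\,n .
\]
By concavity, the expected log-likelihood at $\ups_0$ is then within $C\sqrt{\gamma_0}$ of its maximum. For small $r_0$, the deficit is at least $cr_0^2$ on the sphere $\|\ups-\ups^*\|=r_0$, and hence also outside it. So $\|\ups_0-\ups^*\|\le r_0$ if $\gamma_0$ is small. This holds for all $\lceil\sqrt n\rceil$ draws with probability tending to one.

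\emph{Step 3: averaging.} Each $\ups_0$ is independent of the observations in its own $E$. By \eqref{eq:T}, $\hat\theta_*-\theta(P)$ equals the average of the $\xi(E)$ up to $O_P(1/n)$. Given the data, the $\xi(E)$ are independent with mean $\xi_L=\sum_{k\le L}U_n(\theta_k)/k!$. Their average differs from $\xi_L$ by at most $\Sigma/\sqrt n$ in mean square. The terms of order above $K$ in $\xi_L$ have total variance at most $C2^{-K}/n$. Apply Lemma~\ref{lem:clt} for fixed $K$ and then let $K\to\infty$. With \eqref{eq:tail} and $\sigma_1^2\ge1/(Mn)$, this gives $\{\hat\theta_*-\theta(P)\}/\sigma_L\Rightarrow\ND(0,1)$.

\emph{Step 4: efficiency.} Return to the original center $P$. Steps 1--3 apply along any sequence $Q\in\UU(\delta)$, with $\sigma_L$ computed at $Q$. If $\delta\to0$, Lemma~\ref{lem:kernels}(c) and \eqref{eq:tail} show that this value is $(1+o(1))$ times the value at $P$. If $\delta$ decays more slowly than any power, \eqref{eq:lam} holds for every $K$. Letting $K\to\infty$ and using \eqref{eq:tail} gives the bound with $\sigma_L$. \qed

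\subsection{Proof of Corollary~\ref{cor:crit}}

The assumptions imply every $(\mathcal D_K)$ for large $n$. The first half of (b) was shown in Step 3 above. If $d/n\to\infty$, apply Theorem~\ref{thm:rate}(i) with $k=2$ and radius $1/\log n$. It gives an error of larger order than $n^{-1/2}$, which proves the second half.

For (a), if $d=o(n)$, then $\sigma_K/\sigma_1\to1$ for each $K$. By \eqref{eq:tail} also $\sigma_L/\sigma_1\to1$, so $\hat\theta_*$ has the required limit. Otherwise $d/n$ tends along a subsequence to infinity or to a positive number. The first case was just excluded. In the second, $\sigma_2/\sigma_1\ge1+c$. Then Theorem~\ref{thm:lan} with $K=2$ and a bounded, strictly increasing $\wp$ excludes such an estimator.

For (c), suppose that $d\ge n^{1+\varepsilon}$ along a subsequence. Choose $k$ with $(k-1)\varepsilon\ge1$, so that $s_k\ge1$. Theorem~\ref{thm:rate}(i), on a smaller fixed neighborhood, excludes consistency. Conversely, let $d\le n^{1+o(1)}$. Use $T(E,\ups^*)$, which is allowed because $\|\ups(Q)-\ups^*\|\le C\delta\le r_0$. With the constant $C\ge2$ from \eqref{eq:T}, take
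\[
 L=\Bigl\lfloor\frac{\log n}{2\log(2CN/n)}\Bigr\rfloor .
\]
Then $L\to\infty$ and $\Sigma\le Ln^{-1/2}\to0$. By \eqref{eq:T}, the mean squared error tends to zero uniformly on $\UU(\delta)$. \qed

\subsection{Proof of Proposition~\ref{prop:glm}}

In all three models $|b^{(j)}(t)|\le C_je^{|t|}$, and $Z$ has bounded moments. H\"older's inequality gives $(\mathcal S)$ and $(\mathcal C)$. For linear and Poisson regression the $C_j$ are bounded. Then $M_j\le(C\sqrt{j+1})^{j+1}$, which gives $(\mathcal A)$. On the event $|X^\top\ups^*|\le t$, the weight $b''=b''(X^\top\ups^*)$ is bounded below. For a large constant $t$, this event carries at least half of $\E(u^\top X)^2$ for every $u$. Hence $cI_d\le H\le CI_d$. Since $\psi(Y,\ups^*)$ has covariance $H$, condition $(\mathcal I)$ follows.

Put $W=(b'')^{1/2}H^{-1/2}X$ and $A=WW^\top-I_d$. The vector $W$ is isotropic, and its projections have bounded moments of every order. For large $d$, we have $\|W\|^2\ge cd$ outside an event of small probability. By the Cauchy--Schwarz inequality, that event carries at most half of $\E(u^\top W)^2$. So for large $d$,
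\begin{equation}\label{eq:A2}
 cd\,I_d\le\E A^2\le Cd\,I_d .
\end{equation}

Let $r=k-1$ and unroll \eqref{eq:rec} into a sum over rooted trees. The response $Z_i$ enters only when $i$ has no children, and then through the residual $Z_i-b'(X_i^\top\ups^*)$. Integrate out $Z_1,\dots,Z_r$ given the regressors. Only trees whose sole childless vertex is $k$ survive, and these are chains. With $\tilde a=H^{-1/2}a$, the result is
\[
 (-1)^r\sum_\pi\tilde a^\top A_{\pi(1)}\cdots A_{\pi(r)}\,H^{-1/2}\psi(Y_k,\ups^*),
\]
where $\pi$ runs over the permutations of $\{1,\dots,r\}$. The vector $H^{-1/2}\psi(Y_k,\ups^*)$ is isotropic, so
\[
 \|\theta_k\|^2\ge r!\sum_\pi\E\,\tilde a^\top A_r\cdots A_1A_{\pi(1)}\cdots A_{\pi(r)}\tilde a .
\]
By \eqref{eq:A2}, the identity permutation contributes at least $cd^r$.

Suppose that $\pi$ fixes $1,\dots,j$ but not $j+1$, where $j\ge0$. Integrating out $A_1,\dots,A_j$ leaves in the middle a deterministic matrix of norm at most $Cd^j$. We factor out this norm. The remaining $2(r-j)$ letters $A_i$ form a word in which adjacent indices differ. Expand each letter as $W_iW_i^\top-I_d$. A term that keeps $m\ge1$ letters is a product of two end factors and $m-1$ bilinear forms in consecutive $W_i$. In every $L^q$, the end factors are $O(1)$, a form in two independent vectors is $O(\sqrt d)$, and a form in one repeated vector is $O(d)$. The last case requires a dropped letter in between, so it occurs at most $2(r-j)-m$ times. By H\"older's inequality, the term is $O(d^{r-j-1/2})$, and so is the term with $m=0$. Thus $\pi$ contributes $O(d^{r-1/2})$, and $\|\theta_k\|^2\ge cd^{k-1}$ for large $d$. \qed

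\section{A bound for the information of a mixture}\label{app:mix}

Let $w$ be a standard Gaussian vector of finite dimension. A \emph{field} is a function $g(w,y)$ that is smooth in $w$ and centered in $y$ under $P$. Write $\|g\|$ for its $L^2$ norm in $(w,y)$, and
\[
 \Lip(g)=\sup_w\ \sup_{\|u\|=1}\bigl\|u^\top\nabla_wg(w,\cdot)\bigr\|_{L^2(P)} .
\]
Both are assumed finite. Let $\mathcal L$ be the Ornstein--Uhlenbeck generator. For a square integrable $X(w)$ put $\mathcal RX=\nabla(-\mathcal L)^{-1}(X-\E X)$. If $X'$ and its gradient are square integrable, expansion in Hermite polynomials gives
\begin{equation}\label{eq:ibp}
 \E XX'=\E X\,\E X'+\E\,(\mathcal RX)^\top\nabla X',\qquad \E\|\mathcal RX\|^2\le\E X^2 .
\end{equation}

\begin{lemma}\label{lem:odd}
Let the edges of a tree on $\{1,\dots,k\}$ carry independent standard Gaussian vectors. Suppose that the field $f_v$ depends only on the vectors at $v$ and is odd in each of them. Then $\|\E\bigotimes_vf_v\|\le\|f_1\|\prod_{v>1}\Lip(f_v)$.
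\end{lemma}

\begin{proof}
Renumber the vertices $v>1$ so that each is joined to an earlier one by an edge $e_v$. Put $X_1=f_1$, and let $X_v$ be the mean of $X_{v-1}\otimes f_v$ over $w_{e_v}$. Later factors do not depend on $w_{e_v}$, so $X_k=\E\bigotimes_vf_v$. Apply \eqref{eq:ibp} in the variable $w_{e_v}$, in which $f_v$ has mean zero. Square, use Jensen's inequality and integrate over $y_v$ first. This gives $\|X_v\|\le\Lip(f_v)\|X_{v-1}\|$.
\end{proof}

\begin{lemma}\label{lem:info}
Let $g$ and $V$ be bounded fields with $|g|\le\delta\le1/2$, and put $p=1+g$. Let $\partial$ denote the derivative at $s=0$ when $g$ is replaced by $g+sV$. Suppose that $\partial\E g^{\otimes j}=0$ for $j<k$, and put $m_k=\partial\E g^{\otimes k}$. Then
\[
 \partial\,\E p^{\otimes n}=\E\bigl[(S_k+R_k)\,p^{\otimes n}\bigr],\qquad
 S_k=\sum_{|I|=k}\frac{m_k(y_I)}{\prod_{i\in I}p(w,y_i)} .
\]
If the $y_i$ are i.i.d.\ with density $p(w,\cdot)$ given $w$, then $S_k$ is conditionally degenerate, and
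\[
 \E S_k^2\le\binom nk\frac{\|m_k\|^2}{(1-\delta)^k},\qquad
 \E R_k^2\le Cn^{k+1}\|V\|^2\Lip(g)^{2k},
\]
where $C$ depends only on $k$.
\end{lemma}

\begin{proof}
Define $\Gamma_1=V$ and
\[
 \Gamma_{j+1}(w,y_1,\dots,y_{j+1})=\{\mathcal R\Gamma_j(\cdot,y_1,\dots,y_j)\}(w)^\top\,\nabla_wg(w,y_{j+1}).
\]
These kernels are centered in each $y_i$, and $\|\Gamma_{j+1}\|\le\Lip(g)\|\Gamma_j\|$ by \eqref{eq:ibp}. Let $G_j$ be the sum of $\Gamma_j$ over all orderings of its $j$ observations.

Let $\tilde p$ be $g$ or $1+g$, and write $\tilde p_I=\prod_{i\in I}\tilde p(w,y_i)$. For $m\ge1$ we have $\partial\E\tilde p^{\otimes m}=\sum_i\E[V(w,y_i)\,\tilde p_{\{i\}^c}]$, with complements taken in $\{1,\dots,m\}$. Apply \eqref{eq:ibp} to each term. The gradient falls on one of the remaining factors and turns $\Gamma_j$ into $\Gamma_{j+1}$. After $k$ such steps,
\begin{equation}\label{eq:expand}
 \partial\E\tilde p^{\otimes m}=\sum_{1\le|I|\le k}\E G_{|I|}(y_I)\,\E\tilde p_{I^c}
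 +\sum_{|I|=k+1}\E\bigl[G_{k+1}(y_I)\,\tilde p_{I^c}\bigr].
\end{equation}
Take $\tilde p=g$ and $m=1,\dots,k$ in turn. This shows that $\E G_j=0$ for $j<k$ and $\E G_k=m_k$.

Now take $\tilde p=p$ and $m=n$. Then \eqref{eq:expand} is the claimed identity, with $R_k=\sum_{|I|=k+1}G_{k+1}(y_I)/p_I$. A kernel that is degenerate under $P$ becomes degenerate under $p\,dP$ when divided by $p_I$. So the summands of $S_k$ are orthogonal, and so are those of $R_k$. The two bounds follow from $p\ge1-\delta$ and $\|G_{k+1}\|\le(k+1)!\,\|V\|\Lip(g)^k$.
\end{proof}

\section{A bound for the derivatives of a holomorphic functional}\label{app:holo}

Assume $(\mathcal A)$. Let $\mathbb B$ be the space of bounded holomorphic maps from $\{z\in\mathbb C^d:\|z\|<1/(4M)\}$ to $\mathbb C^d$, with the supremum norm. For $g\in L^2(P)$ put
\[
 \Delta_g(z)=\sum_{j\ge0}\frac1{j!}\int\nabla^j\bar\psi(y,\ups^*)[z,\dots,z]\,g(y)\,dP(y).
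\]
A real $j$-linear map of norm one has norm at most $2^j$ on complex arguments. Hence $\|\Delta_g\|_{\mathbb B}\le4M\|g\|$, also for complex $g$. For real $g$ and $z$, Taylor's formula gives $\Delta_g(z)=(F_g-F)(\ups^*+z)$. In the same way, $F(\ups^*+\cdot)$ extends to an element of $\mathbb B$ of norm at most $2M$.

The next lemma gains a factor $k!$ over summing the tree bounds. It uses the complex Gaussian norm of Bargmann \cite{Ba}.

\begin{lemma}\label{lem:holo}
Let $f$ be holomorphic and bounded by one on $\{\|\Delta\|_{\mathbb B}<r_1\}$. Suppose that the $k$th derivative of $g\mapsto f(\Delta_g)$ at zero has the symmetric kernel $f_k\in L^2(P^k)$. Then $\|f_k\|^2\le k!\,C^k(d+k)^{k-1}$, where $C$ depends only on $M$ and $r_1$.
\end{lemma}

\begin{proof}
Let $p$ be the term of degree $k$ in the Taylor series of $f$. Cauchy's estimates give $|p(\Delta)|\le(\|\Delta\|_{\mathbb B}/r_1)^k$ and $\|Dp(\Delta)\|\le(2/r_1)^k\|\Delta\|_{\mathbb B}^{k-1}$.

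Take real orthonormal $g_1,\dots,g_m$ and independent standard complex normal $\zeta_1,\dots,\zeta_m$. Put $W=\sum_i\zeta_i\Delta_{g_i}$ and $q(\zeta)=p(W)$. The monomials in $\zeta$ are orthogonal, and $\E|\zeta_i|^{2j}=j!$. Therefore
\[
 \frac1{k!}\sum_{i_1,\dots,i_k}|\langle f_k,g_{i_1}\otimes\dots\otimes g_{i_k}\rangle|^2
 =\E|q|^2=\frac1k\,\E\|\nabla q\|^2\le C^k\,\E\|W\|_{\mathbb B}^{2k-2}.
\]

The real and imaginary parts of the $j$th Taylor coefficient of $W$ are Gaussian forms with $j+1$ arguments. By Bessel's inequality, their standard deviation on unit vectors is at most $M^{j+1}$. The norm of such a form is at most twice its maximum over a product of $1/(2j+2)$-nets, which has at most $(4j+5)^{(j+1)d}$ points. So for $t\ge1$, this norm is at most $CM^{j+1}(j+1)\sqrt{d+t}$ in $L^t$. Summing over $j$ with weights $(2M)^{-j}$ gives $(\E\|W\|_{\mathbb B}^t)^{1/t}\le C\sqrt{d+t}$. Insert this bound above and take the supremum over the orthonormal family.
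\end{proof}

\end{document}
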